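\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\let\eps=\varepsilon
\let\rho=\varrho
\let\phi=\varphi
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\def\rmlabel{\upshape({\itshape \roman*\,})}

\title[An Erd\H os--Stone type theorem for codegrees]{An Erd\H os--Stone type theorem for the codegree Tur\'an density}
\author{Claude}
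\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The codegree Tur\'an density $\gamma(F)$ of a $k$-uniform hypergraph $F$ is the threshold for the normalised minimum codegree above which every large $k$-uniform hypergraph contains $F$. For graphs, the Erd\H os--Stone--Simonovits theorem says that $1-\gamma(F)=1/(\chi(F)-1)$.

We prove an approximate analogue for all $3$-uniform hypergraphs. If $F$ has chromatic number $\chi$ and the largest chromatic number of a vertex link is $\lambda$, then
$$\frac{1}{32\chi^2\lambda^4}\le 1-\gamma(F)\le\min\Big\{\frac1{\chi-1},\frac3{\lambda-1}\Big\}\,,$$
and all exponents are best possible. This characterises the classes of $3$-uniform hypergraphs on which $\gamma$ is bounded away from one. For $2$-colourable $F$ we determine $1-\gamma(F)$ up to a factor of $12$. In contrast, for $k\ge4$ there are $2$-colourable linear $k$-uniform hypergraphs whose codegree Tur\'an density is arbitrarily close to one.
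\end{abstract}

\maketitle

\section{Introduction}

A $k$-uniform hypergraph $H$, or $k$-graph for short, has a finite vertex set $V(H)$, and its edges are $k$-element subsets of $V(H)$. The \emph{Tur\'an density} $\pi(F)$ of a $k$-graph $F$ is the limit, as $n$ grows, of the largest edge density of an $F$-free $k$-graph on $n$ vertices. We always assume that $F$ has at least one edge. For graphs, a single parameter governs this quantity: Erd\H os, Stone, and Simonovits~\cite{ErSi,ErSt} proved that $1-\pi(F)=1/(\chi(F)-1)$. No such formula is known for $k\ge3$, but a coarse version survives. Since $\pi$ is invariant under blow-ups (see~\cite{Keevash}), a comparison with blow-ups of complete $k$-graphs shows that $\pi(F)$ is close to one if and only if the graph of pairs covered by edges of $F$ has large chromatic number.

This article is about the codegree version of the problem. The \emph{minimum codegree} $\delta(H)$ of a $k$-graph $H$ is the least number of edges through a set of $k-1$ vertices. Writing $\mathrm{ex}_{\mathrm{co}}(n,F)$ for the largest value of $\delta(H)$ among $F$-free $k$-graphs on $n$ vertices, the \emph{codegree Tur\'an density} of $F$ is
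$$\gamma(F)=\lim_{n\to\infty}\frac{\mathrm{ex}_{\mathrm{co}}(n,F)}{n}\,.$$
Mubayi and Zhao~\cite{MZ} showed that this limit exists, also when a whole family of $k$-graphs is forbidden. We have $\gamma(F)\le\pi(F)$, with equality for graphs. For $k\ge3$, exact values are rare. They include $1/2$ for the Fano plane~\cite{Mubayi} and $1/4$ for $K_4^{(3)-}$~\cite{FPVV}.

Much is now known about the lower end of the scale. Piga and Sch\"ulke~\cite{PS} found $k$-graphs whose codegree Tur\'an density is positive but arbitrarily small. Ding, Lamaison, Liu, Wang, and Yang~\cite{DLLWY} proposed a characterisation of the $3$-graphs with $\gamma(F)=0$ and proved part of it. The proof was completed by Yang, Fang, and Chen~\cite{YFC} and by King, Piga, Sales, and Sch\"ulke~\cite{KPSS}. At the upper end there are results for particular families. Lo and Zhao~\cite{LZ} proved that $1-\gamma(K_t^{(k)})=\Theta(\log t/t^{k-1})$, and further bounds for cliques, projective geometries, and related hypergraphs appear in~\cite{FR,KZ}. As far as we know, however, there has been no general description of what makes $\gamma(F)$ large. The criterion for $\pi$ does not carry over. For instance, enlarging each edge of $K_t$ by a new vertex gives $3$-graphs with codegree Tur\'an density zero whose Tur\'an densities tend to one.

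Here we give such a description for all $3$-graphs. The \emph{chromatic number} $\chi(F)$ is the least number of classes in a partition of $V(F)$ in which no class contains an edge. The \emph{link} of a vertex $v$ is the graph of all pairs that form an edge with $v$, and $\lambda(F)$ denotes the largest chromatic number of a link of $F$.

\begin{thm}\label{thm:main}
Every $3$-graph $F$ satisfies
$$\frac{1}{32\,\chi(F)^2\lambda(F)^4}\le 1-\gamma(F)\le\min\Big\{\frac1{\chi(F)-1},\frac3{\lambda(F)-1}\Big\}\,.$$
\end{thm}

The second inequality comes from two standard constructions. The content of the theorem is the first one, which says that, up to a polynomial loss, these two constructions are the only obstacles. Note that the size of $F$ plays no role.

\begin{cor}\label{cor:classes}
The codegree Tur\'an density is bounded away from one on a class of $3$-graphs if and only if both $\chi$ and $\lambda$ are bounded on that class.
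\end{cor}

For example, the Tur\'an densities of large Steiner triple systems always tend to one, whereas their codegree Tur\'an densities do so exactly when their chromatic numbers tend to infinity.

We write $uv$ and $uvw$ for pairs and triples of vertices. Our proof of Theorem~\ref{thm:main} uses colourings of pairs.

\begin{dfn}\label{dfn:col}
Let $F$ be a $3$-graph. An \emph{$(r,m)$-colouring} of $F$ is a partition of $V(F)$ into classes $V_1,\dots,V_r$, none of which contains an edge, together with a colour $c(uv)\in[m]$ for every pair $uv$ that meets two classes, such that
$$c(uv)\ne c(u'v)\quad\text{whenever $uu'v\in E(F)$ and $u,u'$ lie in the same class.}$$
Moreover, $\kappa(F)$ is the least number of colours with which the pairs of $V(F)$ can be coloured so that the three pairs in each edge get three different colours.
\end{dfn}

\begin{thm}\label{thm:main2}
Let $F$ be a $3$-graph and let $r,m\ge2$.
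\begin{enumerate}[label=\rmlabel]
\item\label{it:general} If $F$ has an $(r,m)$-colouring, then $\gamma(F)\le1-\frac1{32r^2m^2}$.
\item\label{it:two} If $F$ has a $(2,m)$-colouring, then $\gamma(F)\le1-\frac1{4(m-1)}$.
\item\label{it:lower} We have $\gamma(F)\ge1-\frac1{\chi(F)-1}$ and $\gamma(F)\ge1-\frac3{\kappa(F)-1}$.
\end{enumerate}
\end{thm}

To deduce Theorem~\ref{thm:main}, take a partition witnessing $\chi(F)$ and, for each vertex $v$, a proper colouring $g_v$ of its link with $\lambda(F)$ colours. Setting $c(uv)=(g_u(v),g_v(u))$ for $u\in V_i$ and $v\in V_j$ with $i<j$ gives a $(\chi(F),\lambda(F)^2)$-colouring, so~\ref{it:general} yields the first inequality. The second follows from~\ref{it:lower}, because $\lambda(F)\le\kappa(F)$. As $F$ also has a $(\chi(F),\kappa(F))$-colouring, we get a much more precise statement in the $2$-colourable case.

\begin{cor}\label{cor:two}
Every $3$-graph $F$ with $\chi(F)=2$ satisfies
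$$\frac1{4(\kappa(F)-1)}\le1-\gamma(F)\le\frac3{\kappa(F)-1}\,.$$
\end{cor}

None of the exponents in Theorem~\ref{thm:main} can be improved. Simple examples show this for the right-hand side (see Section~\ref{sec:sharp}), and the next result shows it for the left-hand side.

\begin{thm}\label{thm:sharp}
There is a constant $C$ such that for all $r,s\ge3$, some $3$-graph $F$ with $\chi(F)\le r$ and $\lambda(F)\le s$ satisfies
$$1-\gamma(F)\le\frac{C\log^2(rs)}{r^2s^4}\,.$$
\end{thm}

Our last result shows that larger uniformities behave differently. A $k$-graph is \emph{linear} if no two edges share more than one vertex. We call it \emph{split} if its vertices can be coloured with two colours so that in every edge some colour appears exactly once. Thus split $k$-graphs are $2$-colourable, and for $k=3$ the two notions agree.

\begin{thm}\label{thm:linear}
The supremum of $\gamma(F)$ over all linear split $k$-graphs $F$ is $1/2$ for $k=3$, and it is $1$ for every $k\ge4$.
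\end{thm}

\section{Proof of Theorem~\ref{thm:main2}}

The difficulty in the upper bound comes from edges with two vertices in the same class. The pairs that they cover inside a class may form a graph of arbitrarily large chromatic number, so $F$ need not lie in a blow-up of any $3$-graph of bounded size. We pass to a limit object and let the vertices of a class approach a common random point $t$ at very different speeds. In an edge with two vertices from that class, the one closer to $t$ can then be replaced by $t$ itself. After this replacement, every edge involves at most one vertex from each class, and the usual blow-up argument applies.

This can be viewed as a measure-theoretic form of the end-homogeneous sequences of Erd\H os and Rado~\cite{ER}. Degenerate tuples in hypergraph limits were studied by Austin and Tao~\cite{AT} in the context of property testing. Pigeonhole and Ramsey arguments serve a related purpose in the work on small codegree densities~\cite{DLLWY,PSS,PS}.

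\subsection{Method}

A \emph{hypergraphon} is a Borel function $W\colon[0,1)^6\to[0,1]$ such that $W(x_1,x_2,x_3;x_{12},x_{13},x_{23})$ is invariant under permutations of the indices $1,2,3$. For a $3$-graph $G$, set
$$t(G,W)=\int\prod_{uvw\in E(G)}W(x_u,x_v,x_w;x_{uv},x_{uw},x_{vw})\,,$$
where we integrate over one variable in $[0,1)$ for each vertex and each pair of vertices of $G$. For a $3$-graph $H$, let $t(G,H)$ be the probability that a uniformly random map $V(G)\to V(H)$ sends every edge to an edge. We need the following theorem of Elek and Szegedy~\cite{ElSz}, in the form given by Zhao~\cite{Zhao}.

\begin{thm}\label{thm:limit}
Every sequence of $3$-graphs has a subsequence $(H_j)$ for which there is a hypergraphon $W$ with $t(G,H_j)\to t(G,W)$ for all $3$-graphs $G$.
\end{thm}

We say that $W$ is \emph{$\eps$-full} if
$$D(x_1,x_2,x_{12}):=\int W(x_1,x_2,x_3;x_{12},x_{13},x_{23})\,dx_3\,dx_{13}\,dx_{23}\ge1-\eps$$
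for almost all $(x_1,x_2,x_{12})$.

\begin{lemma}\label{lem:limit}
If $\gamma(F)>1-\eps$, then $t(F,W)=0$ for some $\eps$-full hypergraphon $W$.
\end{lemma}

\begin{proof}
Take $F$-free $3$-graphs $H_j$ on $n_j\to\infty$ vertices with $\delta(H_j)\ge(1-\eps)n_j$. By Theorem~\ref{thm:limit}, we may assume that they converge to a hypergraphon $W$. No injective map contributes to $t(F,H_j)$, so $t(F,W)=0$.

Pick $u,v\in V(H_j)$ independently and uniformly, and let $D_j$ be the proportion of vertices $w$ with $uvw\in E(H_j)$. If $G_i$ consists of $i$ edges through a common pair, then $\EE D_j^i=t(G_i,H_j)$, which tends to $t(G_i,W)=\int D^i$. All these variables take values in $[0,1]$, so $D_j$ converges to $D$ in distribution. Since $\PP(D_j<1-\eps)\le1/n_j$, it follows that $D\ge1-\eps$ almost everywhere.
\end{proof}

For $s\in\NN$ and $t\in[0,1)$, let $I_s(t)$ be the interval of the form $[a2^{-s},(a+1)2^{-s})$, with $a$ an integer, that contains $t$. Let $S\subseteq\NN$ be finite and nonempty. An \emph{$S$-twin} of $t$ is a random point obtained by first choosing a \emph{scale} $s\in S$ uniformly and then choosing a point of $I_s(t)$ uniformly. If $t$ is uniform in $[0,1)$ and $x$ is an $S$-twin of $t$, then $x$ is uniform too, and the distribution of $(x,t)$ is absolutely continuous.

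The next lemma provides the replacement step described above.

\begin{lemma}\label{lem:replace}
For every Borel set $B\subseteq[0,1)^6$ and every $\eta>0$, there is a finite nonempty set $S\subseteq\NN$ with the following property. Let $t\in[0,1)$ be uniform, let $x$ and $x'$ be independently chosen $S$-twins of $t$, and let $w\in[0,1)^4$ be uniform and independent of $(t,x,x')$. Then
$$\PP\big((x,x',w)\in B,\ (x,t,w)\notin B,\text{ and }(t,x',w)\notin B\big)\le\eta\,.$$
\end{lemma}

\begin{proof}
Let $f$ be the indicator function of $B$. For $s\in\NN$, set
$$\omega(s)=\EE\,|f(u,y,w)-f(u,t,w)|+\EE\,|f(y,u,w)-f(t,u,w)|\,,$$
where $u,t,w$ are independent and uniform and $y$ is uniform in $I_s(t)$. We claim that $\omega(s)\to0$. This would be clear if $f$ were uniformly continuous. Each of the four arguments of $f$ is uniform in $[0,1)^6$, so replacing $f$ by a function $g$ changes $\omega(s)$ by at most $4\|f-g\|_1$. The claim follows because uniformly continuous functions are dense in $L^1$.

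Fix an integer $L\ge2/\eta$, and choose $s_1<\dots<s_L$ one after the other so that $2^{s_i}\omega(s_j)\le\eta/2$ whenever $i<j$. Let $S=\{s_1,\dots,s_L\}$. The scales of $x$ and $x'$ coincide with probability $1/L\le\eta/2$. Now condition on $x$ having scale $s_i$ and $x'$ having scale $s_j$, where $i<j$. Given $(t,x',w)$, the density of $x$ is at most $2^{s_i}$. Hence $f(x,x',w)\ne f(x,t,w)$ with probability at most $2^{s_i}\omega(s_j)\le\eta/2$. In the same way, if $x'$ has the smaller scale, then $f(x,x',w)\ne f(t,x',w)$ with conditional probability at most $\eta/2$. This proves the lemma.
\end{proof}

We also use the analytic form of Erd\H os's theorem on complete partite hypergraphs~\cite{Erdos}. It follows by applying Jensen's inequality once for each coordinate.

\begin{fact}\label{fact:box}
Let $A$ be a set of measure $\alpha$ in a product $\Omega_1\times\dots\times\Omega_q$ of probability spaces. Choose $N$ points from each $\Omega_i$, all independently. Then with probability at least $\alpha^{N^q}$, all $N^q$ tuples consisting of one chosen point from each space lie in $A$.
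\end{fact}

We can now reduce the embedding problem to a random experiment whose size does not depend on $F$.

\begin{dfn}\label{dfn:sample}
An \emph{$(r,m,S)$-sample} consists of independent uniform points
$$t_i,\ z_i\quad(i\in[r])\qquad\text{and}\qquad z_{ij}^a=z_{ji}^a\quad(1\le i<j\le r,\ a\in[m])$$
of $[0,1)$, together with an independently chosen $S$-twin $x_i$ of each $t_i$. Given a hypergraphon $W$, a \emph{conflict} of the sample is a tuple of one of the forms
\begin{align}
&(x_i,x_j,x_l;z_{ij}^a,z_{il}^b,z_{jl}^c)&&\text{with $i<j<l$ and $a,b,c\in[m]$,}\label{eq:cross}\\
&(x_i,t_i,x_j;z_i,z_{ij}^a,z_{ij}^b)&&\text{with $i\ne j$ and $a\ne b$,}\label{eq:twin}
\end{align}
at which $W$ vanishes.
\end{dfn}

\begin{lemma}\label{lem:method}
Let $W$ be a hypergraphon and let $\rho>0$. Suppose that for every finite nonempty $S\subseteq\NN$, an $(r,m,S)$-sample has no conflict with probability at least $\rho$. Then $t(F,W)>0$ for every $3$-graph $F$ that has an $(r,m)$-colouring.
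\end{lemma}

\begin{proof}
Fix an $(r,m)$-colouring of $F$ with classes $V_1,\dots,V_r$ and pair colouring $c$. Set $N=|V(F)|^2$ and $q=2r+\binom r2m$, and choose $\eta>0$ with $|E(F)|\,\eta<\rho^{N^q}$. Let $S$ be given by Lemma~\ref{lem:replace} for this $\eta$ and $B=W^{-1}(0)$.

Choose $t_1,\dots,t_r$ independently and uniformly. Given these points, the remaining $q$ variables $x_i$, $z_i$, and $z_{ij}^a$ of an $(r,m,S)$-sample are independent. Let $\alpha$ be the conditional probability that they create no conflict, so that $\EE\alpha\ge\rho$. Keeping $t_1,\dots,t_r$ fixed, take $N$ independent copies of each of the $q$ variables. Let $\mathcal E$ be the event that there is no conflict, whichever copy of each variable is used. Fact~\ref{fact:box} and Jensen's inequality give
\begin{equation}\label{eq:E}
\PP(\mathcal E)\ge\EE\,\alpha^{N^q}\ge\rho^{N^q}\,.
\end{equation}

We assign copies to the vertices and pairs of $F$ according to a fixed rule that uses no copy twice. For $v\in V_i$, let $y_v$ be a copy of $x_i$. For a pair $uv$ inside $V_i$, let $y_{uv}$ be a copy of $z_i$. For $u\in V_i$ and $v\in V_j$ with $i\ne j$, let $y_{uv}$ be a copy of $z_{ij}^{c(uv)}$. For an edge $e=uvw$ of $F$, write $W_e=W(y_u,y_v,y_w;y_{uv},y_{uw},y_{vw})$.

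If $e$ meets three classes, then its tuple has the form~\eqref{eq:cross} up to symmetry, and so $\mathcal E$ implies $W_e>0$. Otherwise $e=uu'v$ with $u,u'\in V_i$ and $v\in V_j$ for some $i\ne j$. As $c(uv)\ne c(u'v)$, both
$$(y_u,t_i,y_v;y_{uu'},y_{uv},y_{u'v})\qquad\text{and}\qquad(y_{u'},t_i,y_v;y_{uu'},y_{u'v},y_{uv})$$
have the form~\eqref{eq:twin}. Put $w=(y_v,y_{uu'},y_{uv},y_{u'v})$. By the symmetry of $W$, the event $\mathcal E$ implies that $(y_u,t_i,w)\notin B$ and $(t_i,y_{u'},w)\notin B$. The point $w$ is uniform in $[0,1)^4$ and independent of $(t_i,y_u,y_{u'})$, and $y_u,y_{u'}$ are independently chosen $S$-twins of $t_i$. Therefore Lemma~\ref{lem:replace} yields $\PP(\mathcal E\text{ and }W_e=0)\le\eta$.

Together with~\eqref{eq:E}, this shows that with probability at least $\rho^{N^q}-|E(F)|\,\eta>0$, we have $W_e>0$ for all $e\in E(F)$. The joint distribution of the points $y_v$ and $y_{uv}$ is absolutely continuous. Thus the integrand in $t(F,W)$ is positive on a set of positive measure.
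\end{proof}

\subsection{Upper bound}

The codegree condition enters only through the following observation.

\begin{fact}\label{fact:conflict}
If $W$ is $\eps$-full, then for every $S$, each tuple in~\eqref{eq:cross} and~\eqref{eq:twin} is a conflict with probability at most $\eps$.
\end{fact}

\begin{proof}
In both cases the first, second, and fourth entries have an absolutely continuous joint distribution. The other three entries are uniform and independent of each other and of those three. Hence the expected value of $W$ at the tuple is at least $1-\eps$, and the claim follows from $W\le1$.
\end{proof}

We find samples without conflicts inside larger samples. Consider an $(R,K,S)$-sample with $R\ge r$ and $K\ge m$. A \emph{subsample} is specified by a set of $r$ indices in $[R]$ and, for each pair $ij$ of these indices, a set of $m$ of the variables $z_{ij}^a$. After renaming, each fixed subsample is distributed as an $(r,m,S)$-sample, and the number of subsamples does not depend on $S$. So the hypothesis of Lemma~\ref{lem:method} holds, for some $\rho>0$, as soon as there are $R$, $K$, and $\vartheta>0$ such that for every $S$,
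\begin{equation}\label{eq:sub}
\PP\big(\text{an $(R,K,S)$-sample has a subsample without conflicts}\big)\ge\vartheta\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main2}\,\ref{it:general}]
Set $\eps=1/(32r^2m^2)$. By Lemmas~\ref{lem:limit} and~\ref{lem:method}, it suffices to verify~\eqref{eq:sub} for every $\eps$-full hypergraphon $W$. Take $R=2r$ and $K=2m$. By Fact~\ref{fact:conflict} and $RK\ge16$, the expected number of conflicts is at most
$$\eps\Big(\binom R3K^3+R^2K^2\Big)\le\frac{\eps R^3K^3}{4}=\frac{rm}{2}\,.$$
Hence with probability at least $1/2$ there are fewer than $rm$ conflicts. Suppose that this happens, and charge each conflict to one of the variables $z_{ij}^a$ occurring in it. Call a pair $ij$ \emph{heavy} if more than $m$ of its variables are charged. There are fewer than $r$ heavy pairs, so after deleting one index from each of them, we can still select $r$ indices. Every pair of selected indices has at least $m$ uncharged variables. These form a subsample without conflicts, which proves~\eqref{eq:sub} with $\vartheta=1/2$.
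\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}\,\ref{it:two}]
Now $r=2$, and it suffices to verify~\eqref{eq:sub} for every $\eps<1/(4(m-1))$ and every $\eps$-full $W$. Take $R=2$, so that there are no tuples of the form~\eqref{eq:cross}. Choose $K\ge m$ and $\vartheta>0$ with
$$4\eps\binom K2\le(1-\vartheta)\,T\,,\qquad\text{where }T=\frac K2\Big(\frac K{m-1}-1\Big)\,.$$
Define a graph on $[K]$ by joining $a$ and $b$ if some conflict contains both $z_{12}^a$ and $z_{12}^b$. There are four tuples containing these two variables, so the expected number of edges is at most $4\eps\binom K2$. With probability at least $\vartheta$, the graph has fewer than $T$ edges. In that case Tur\'an's theorem provides an independent set of size $m$, which is a subsample without conflicts.
\end{proof}

\subsection{Lower bound}\label{sec:lower}

Both constructions below are well known. The second is a variant of a construction of R\"odl~\cite{Rodl}; see also~\cite{CN,FR}.

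\begin{proof}[Proof of Theorem~\ref{thm:main2}\,\ref{it:lower}]
Divide $n$ vertices into $r$ parts as evenly as possible, and let $P_r(n)$ consist of all triples that do not lie inside a part. Then $\delta(P_r(n))\ge(1-1/r-o(1))n$, and $P_r(n)$ is $F$-free for $r=\chi(F)-1$.

Next, colour the pairs of an $n$-element set independently and uniformly with $m\ge2$ colours, and let $Q_m(n)$ consist of the triples whose pairs have three different colours. Given the colour of a pair, the other vertices complete it to an edge independently, each with probability $(1-1/m)(1-2/m)\ge1-3/m$. By Chernoff's inequality, some outcome has $\delta(Q_m(n))\ge(1-3/m-o(1))n$. For $m=\kappa(F)-1$, this $3$-graph is $F$-free.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

We first explain why the right-hand side of Theorem~\ref{thm:main} has the correct order. Let $F$ be obtained by adding one common vertex to all edges of the graph $K_s$. Then $\lambda(F)=s$, and Tur\'an's theorem applied to a link gives $1-\gamma(F)\ge1/(s-1)$.

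The other term can hold with equality; compare~\cite{KZ}. Let $F_0$ consist of $r+1$ isolated vertices. Obtain $F_{j+1}$ from $F_j$ by adding, for every set of at most $r$ pairs in $V(F_j)$, another $r+1$ vertices whose link is that set. By induction, for $j<r$ every proper $r$-colouring of $F_j$ has monochromatic pairs in at least $j+1$ colours. Hence $\chi(F_r)>r$. On the other hand, a greedy embedding shows that $1-\gamma(F_r)\ge1/r$.

For the rest of this section, fix $r,s\ge3$ and set
$$M=r^2s^4\qquad\text{and}\qquad q=\lfloor(s-1)/2\rfloor^2\ge s^2/16\,.$$

\subsection{The host hypergraph}

Let $p=\min\{1,54\log M/r^2\}$ and $p'=\min\{1,6\log M/q^2\}$.

\begin{lemma}\label{lem:random}
There are a $3$-graph $\mathcal G$ on $[M]$ and a set $\mathcal L\subseteq[M]^3$ such that
\begin{enumerate}[label=\rmlabel]
\item every $r$-subset of $[M]$ contains an edge of $\mathcal G$, and every pair lies in at most $2pM$ edges;
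\item $\mathcal L$ meets every set $A_1\times A_2\times A_3$ with $|A_1|=|A_2|=|A_3|=q$, and at most $2p'M^2$ elements of $\mathcal L$ have a given value in a given coordinate.
\end{enumerate}
\end{lemma}

\begin{proof}
Include the edges of $\mathcal G$ independently with probability $p$, and the elements of $\mathcal L$ independently with probability $p'$. Each part is trivial if its probability is $1$. Otherwise, the expected number of $r$-sets without an edge is at most $M^r\exp(-pr^3/27)=M^{-r}$, and the expected number of product sets missed by $\mathcal L$ is at most $M^{3q}\exp(-p'q^3)=M^{-3q}$. Since $pM\ge54\log M$ and $p'M^2\ge M$, Chernoff's inequality shows that the two degree conditions fail with probability at most $M^{-16}$ and $3Me^{-M/3}$, respectively. As $M\ge729$, these four quantities sum to less than one.
\end{proof}

For $n$ divisible by $M$, divide $n$ vertices into equal parts $U_1,\dots,U_M$, and give each pair $uv$ an independent uniform colour $c(uv)\in[M]$. Let $H$ consist of all triples except
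\begin{enumerate}[label=(\alph*)]
\item\label{non:a} the triples inside a part;
\item\label{non:b} the triples $uu'v$ with $u,u'$ in one part, $v$ in another, and $c(uv)=c(u'v)$;
\item\label{non:c} the triples $uvw$ with $u\in U_i$, $v\in U_j$, $w\in U_l$, and $i<j<l$, for which $ijl\in E(\mathcal G)$ and $(c(uv),c(uw),c(vw))\in\mathcal L$.
\end{enumerate}
Fix a pair and its colour. The expected number of vertices that do not complete it to an edge is at most $2n/M$ if the pair lies inside a part, and at most $(2/M+4pp')n$ otherwise. Different vertices behave independently, so by Chernoff's inequality we may fix a colouring with
\begin{equation}\label{eq:host}
\delta(H)\ge\Big(1-\frac2M-4pp'-o(1)\Big)n\ge\Big(1-\frac{C\log^2(rs)}{r^2s^4}\Big)n\,,
\end{equation}
where $C$ is an absolute constant and $n$ is large.

\subsection{The forbidden hypergraph}

A \emph{pattern} is a finite linearly ordered set $V$ with a map $f\colon V\to[r]$ and values $g_u(v)\in\{0,\dots,s-1\}$ for all distinct $u,v\in V$, such that $g_u(v)=0$ if and only if $f(u)=f(v)$. The \emph{$3$-graph of the pattern} consists of the triples $uvw$ with
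$$g_u(v)\ne g_u(w)\,,\qquad g_v(u)\ne g_v(w)\,,\qquad\text{and}\qquad g_w(u)\ne g_w(v)\,.$$
The map $f$ is not constant on any edge, and $g_u$ properly colours the link of $u$. So this $3$-graph has $\chi\le r$ and $\lambda\le s$.

We use the Ramsey theorem of Ne\v set\v ril and R\"odl~\cite{NR} and of Abramson and Harrington~\cite{AH}. The form below follows by applying it once for each ordered structure on one or two elements.

\begin{thm}\label{thm:NR}
Fix a finite relational language. For every finite linearly ordered structure $A$ and every $M\in\NN$, there is a finite linearly ordered structure $A'$ with the following property. Whenever the elements and the pairs of $A'$ are coloured with $M$ colours, there is an induced copy of $A$ in which the colour of each element and each pair depends only on the isomorphism type of the ordered structure it induces.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
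Call a pattern \emph{sorted} if $f$ is nondecreasing. Let $A$ be a sorted pattern containing every sorted pattern on three elements. View $A$ as a structure with a unary relation for each value of $f$ and a binary relation for each value of $g$, and let $A'$ be given by Theorem~\ref{thm:NR}. By changing the relations on elements and pairs that lie in no copy of $A$, we may assume that $A'$ is a pattern. Let $F$ be its $3$-graph. In view of~\eqref{eq:host}, it remains to show that $H$ is $F$-free.

Suppose that $F\subseteq H$. Colour each vertex of $F$ by the index of its part, and each pair by $c$. Theorem~\ref{thm:NR} gives a copy of $A$, a map $\ell\colon[r]\to[M]$, and maps $h_{ij}\colon[s-1]^2\to[M]$ for $i<j$, such that within this copy
$$u\in U_{\ell(f(u))}\qquad\text{and}\qquad c(uv)=h_{ij}\big(g_u(v),g_v(u)\big)\quad\text{if $f(u)=i<j=f(v)$.}$$

Fix $i<j$ and two different elements $(a,b),(a',b')\in[s-1]^2$. If $b\ne b'$, then the copy contains an edge $uu'v$ with $f(u)=f(u')=i$ and $f(v)=j$ in which $uv$ and $u'v$ carry the values $(a,b)$ and $(a',b')$. If $a\ne a'$, it contains a similar edge with two vertices in $f^{-1}(j)$. In both cases,~\ref{non:a} gives $\ell(i)\ne\ell(j)$, and then~\ref{non:b} gives $h_{ij}(a,b)\ne h_{ij}(a',b')$. Thus $\ell$ and all the maps $h_{ij}$ are injective.

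By Lemma~\ref{lem:random}, there are $i<j<l$ with $\{\ell(i),\ell(j),\ell(l)\}\in E(\mathcal G)$. Take disjoint sets $P,Q\subseteq[s-1]$ of size $\lfloor(s-1)/2\rfloor$. Three vertices $u,v,w$ with $f$-values $i,j,l$ form an edge of $F$ whenever
$$(g_u(v),g_v(u))\in P\times P\,,\quad(g_u(w),g_w(u))\in Q\times P\,,\quad(g_v(w),g_w(v))\in Q\times Q\,,$$
and every such combination of values occurs in the copy of $A$. Hence every element of
$$h_{ij}(P\times P)\times h_{il}(Q\times P)\times h_{jl}(Q\times Q)$$
is the colour triple of an edge of $H$ that meets $U_{\ell(i)}$, $U_{\ell(j)}$, and $U_{\ell(l)}$. All three factors have size $q$, so their product, taken in any order, meets $\mathcal L$. This contradicts~\ref{non:c}.
\end{proof}

\section{Proof of Theorem~\ref{thm:linear}}

Both lower bounds use sparse random hypergraphs, in the manner of Erd\H os and Hajnal~\cite{EH}.

\begin{lemma}\label{lem:expander}
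Let $k\ge3$ and $\eta>0$, and let $N$ be sufficiently large. There is a linear split $k$-graph $F$ on two disjoint $N$-element sets $X$ and $Y$ with the following property. If $A_1,\dots,A_{k-1}$ are disjoint subsets of one of $X$ and $Y$, and $A_k$ is a subset of the other, and all these sets have size at least $\eta N$, then some edge of $F$ meets each of $A_1,\dots,A_k$.
\end{lemma}

\begin{proof}
Select each $k$-set with exactly one vertex in $X$ or exactly one vertex in $Y$ independently with probability $16k\eta^{-k}N^{1-k}$. There are at most $(k+1)^{2N}$ choices of $A_1,\dots,A_k$. For each choice, Chernoff's inequality shows that with probability at least $1-e^{-2kN}$, at least $8kN$ selected sets meet all of them. The expected number of pairs of selected sets that share at least two vertices is bounded independently of $N$. So with positive probability, every choice is met by at least $8kN$ selected sets and there are at most $N$ such pairs. Delete one set from each pair.
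\end{proof}

\subsection{Uniformity three}

Let $F$ be a linear $2$-colourable $3$-graph, and suppose that $\gamma(F)>1-\eps$ for some $\eps<1/2$. Let $W$ be given by Lemma~\ref{lem:limit}, and let $\overline W$ be the hypergraphon obtained by averaging $W$ over its last three coordinates. Then $\overline W$ is $\eps$-full. Every pair lies in at most one edge of $F$, so $t(F,\overline W)=t(F,W)=0$, and for the same reason $F$ has a $(2,2)$-colouring.

Since $\overline W$ depends only on its first three coordinates, a $(2,2,S)$-sample has a conflict only if $\overline W$ vanishes at $(x_1,t_1,x_2)$ or at $(x_2,t_2,x_1)$. By Fact~\ref{fact:conflict}, this has probability at most $2\eps$. Lemma~\ref{lem:method} with $\rho=1-2\eps$ now gives $t(F,\overline W)>0$, a contradiction. Hence $\gamma(F)\le1/2$.

For the lower bound, take a tournament on $[2q+1]$ in which all outdegrees are $q\ge1$, and disjoint sets $U_1,\dots,U_{2q+1}$ of equal size. Let $H$ consist of all triples meeting three of these sets, and of all triples with two vertices in $U_i$ and one in $U_j$ for an arc from $i$ to $j$. Then $\delta(H)\ge\frac q{2q+1}|V(H)|$. Let $F$ be given by Lemma~\ref{lem:expander} for $k=3$ and $\eta=1/(6q+3)$. If $F\subseteq H$, then there are $i$ and $j$ such that $X\cap U_i$ and $Y\cap U_j$ both have size at least $3\eta N$. So $F$ has an edge with two vertices in $X\cap U_i$ and one in $Y\cap U_j$, and also an edge with these roles reversed. This is impossible in $H$, whether or not $i=j$. Thus $\gamma(F)\ge q/(2q+1)$, which tends to $1/2$.

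\subsection{Larger uniformities}

Let $k\ge4$ and $M\ge2$. We construct a linear split $k$-graph $F$ with $\gamma(F)\ge1-k^4/M$. The host is modelled on the stepping-up construction of Erd\H os and Hajnal (see~\cite{EHR}).

For distinct $u,v\in[M]^n$, let $\Delta(u,v)$ be the first coordinate in which they differ, and for $T\subseteq[M]^n$, let $\Delta(T)$ be the set of all these coordinates for pairs in $T$. Define a $k$-graph $H$ on $[M]^n$ as follows. A $k$-set is \emph{not} an edge if it can be written as $T\cup\{y\}$, where the $k-1$ vertices of $T$ agree in the first coordinate and
\begin{equation}\label{eq:nonedge}
y_i=y_j\quad\text{for two different }i,j\in\Delta(T)\,.
\end{equation}
All other $k$-sets are edges.

Let $T$ be any $(k-1)$-set. At most a $(k-1)/M$ proportion of all vertices share their first coordinate with a member of $T$. Any other vertex $y$ forms an edge with $T$ unless it satisfies~\eqref{eq:nonedge}, and this holds for at most a $\binom{|\Delta(T)|}2/M$ proportion of all vertices. As $|\Delta(T)|\le\binom{k-1}2$, we get $\delta(H)\ge(1-k^4/M)M^n$.

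Set $\beta=(2M)^{-(M+2)}$, and let $F$ be given by Lemma~\ref{lem:expander} for $\eta=\beta/(kM)$ and large $N$. We show that $H$ is $F$-free for every $n$. Suppose that $F\subseteq H$. Define $X=X_0\supseteq X_1\supseteq\dots\supseteq X_n$ by letting $X_i$ consist of the members of $X_{i-1}$ that take a fixed most popular value in coordinate $i$. Then $|X_i|\ge|X_{i-1}|/M$ and $|X_n|=1$. Let $i_0=1$, and for $j\in[M+1]$ let $i_j$ be the least index with $|X_{i_j}|\le|X_{i_{j-1}}|/2$. By minimality, $|X_{i_j}|\ge|X_{i_{j-1}}|/(2M)$. So these indices exist for large $N$, and
\begin{equation}\label{eq:blocks}
|X_{i_{j-1}}\setminus X_{i_j}|\ge|X_{i_j}|\ge\beta N\qquad\text{for all }j\in[M+1]\,.
\end{equation}
Write $i_X=i_{M+1}$, and define the sets $Y_i$ and the index $i_Y$ in the same way. By symmetry, we may assume that $i_X\le i_Y$. Then $A_k:=Y_{i_Y}$ has size at least $\beta N$, and for each $i\le i_X$ all its members have the same value $\sigma(i)$ in coordinate $i$.

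For $x\in X\setminus X_n$, let $d(x)$ be the index $d$ with $x\in X_{d-1}\setminus X_d$. By~\eqref{eq:blocks}, each of the $M+1$ sets $X_{i_{j-1}}\setminus X_{i_j}$ has a subset of size at least $\beta N/M$ on which $\sigma(d(x))$ is constant. For two of these subsets, say $A_1$ and $A_2$, the constants agree. Finally, choose disjoint sets $A_3,\dots,A_{k-1}\subseteq X_{i_X}$ of size at least $\eta N$. There is at least one of these because $k\ge4$.

Lemma~\ref{lem:expander} gives an edge $\{x_1,\dots,x_{k-1},y\}$ of $F$ with $x_j\in A_j$ for all $j<k$ and $y\in A_k$. The vertices $x_1,\dots,x_{k-1}$ lie in $X_1$, so they agree in the first coordinate. Moreover, $\Delta(x_1,x_3)=d(x_1)$ and $\Delta(x_2,x_3)=d(x_2)$ are different, while
$$y_{d(x_1)}=\sigma(d(x_1))=\sigma(d(x_2))=y_{d(x_2)}\,.$$
Hence this $k$-set is not an edge of $H$. This contradiction completes the proof of Theorem~\ref{thm:linear}. \qed

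\section{Concluding Remarks}

Forbidding a family of $3$-graphs can give a smaller codegree Tur\'an density than forbidding any one of its members~\cite{GPRS}. Theorem~\ref{thm:main} limits this effect near one, even for infinite families.

\begin{prop}\label{prop:family}
Let $\eta>0$, and let $\mathcal F$ be a family of $3$-graphs with $\gamma(F)\ge1-\eta$ for all $F\in\mathcal F$. Then $\gamma(\mathcal F)\ge1-15\eta^{1/6}$.
\end{prop}

\begin{proof}
Set $y=(32\eta)^{-1/6}$. The claim is trivial for $y\le8$, so assume $y>8$ and let $m=\lceil y\rceil-1\ge y/2$. By Theorem~\ref{thm:main}, every $F\in\mathcal F$ has $\chi(F)>m$ or $\lambda(F)>m$. Therefore the intersection of the $3$-graphs $P_m(n)$ and $Q_m(n)$ from Subsection~\ref{sec:lower} contains no member of $\mathcal F$, and $\gamma(\mathcal F)\ge1-4/m\ge1-8/y$.
\end{proof}

A $3$-graph has $\gamma(F)=0$ if and only if it is layered and its uniform Tur\'an density $\pi_{\mathrm u}(F)$ is zero~\cite{DLLWY,KPSS,YFC}. Our results give a parallel statement at the upper end. We use the following description of $\pi_{\mathrm u}$, due to Lamaison~\cite{Lamaison}. For a finite set $\Gamma$, say that $P\subseteq\Gamma^3$ \emph{colours} $F$ if there are an ordering of $V(F)$ and a colouring $c$ of its pairs by $\Gamma$ such that $(c(uv),c(uw),c(vw))\in P$ for every edge with $u<v<w$. Then $\pi_{\mathrm u}(F)$ is the supremum of $|P|/|\Gamma|^3$ over all $P$ that do not colour $F$.

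\begin{prop}
The codegree Tur\'an density is bounded away from one on a class of $3$-graphs if and only if $\chi$ is bounded and $\pi_{\mathrm u}$ is bounded away from one on that class.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:main2}, the first condition holds exactly when $\chi$ and $\kappa$ are bounded. So it suffices to show that $1/(8\kappa^2)\le1-\pi_{\mathrm u}(F)\le3/(\kappa-1)$, where $\kappa=\kappa(F)$. For the second inequality, let $P$ consist of the triples with distinct entries in $[\kappa-1]$. For the first, suppose that $P$ has density greater than $1-1/(8\kappa^2)$, and choose $c_1,\dots,c_{2\kappa}\in\Gamma$ independently and uniformly. For some outcome, fewer than $\kappa$ triples $(i,j,l)$ of distinct indices have $(c_i,c_j,c_l)\notin P$. Deleting one index from each of them leaves at least $\kappa$ indices, and so $P$ colours $F$.
\end{proof}

Piga and Sch\"ulke~\cite{PS} close their article by asking whether the codegree Tur\'an densities of certain algebraic $k$-graphs $\widetilde{\mathbb F}_p^{(k)}$ tend to zero. For $k=3$ and a prime $p>3$, this hypergraph has two vertices for each residue modulo $p$, and its edges are the triples whose residues sum to zero. In this case the densities stay away from both ends:
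$$\frac13\le\gamma\big(\widetilde{\mathbb F}_p^{(3)}\big)\le1-2^{-13}\,.$$
Indeed, all links are bipartite, and the four sets of residues $\{0\}$, $(0,p/3)$, $(p/3,2p/3)$, and $(2p/3,p)$ span no edge. So the upper bound follows from Theorem~\ref{thm:main}. For the lower bound, label $n$ vertices evenly by $\mathbb Z/3\mathbb Z$ and take as edges the triples whose labels sum to $1$. In a copy of $\widetilde{\mathbb F}_p^{(3)}$, the two vertices with residue $a$ get the same label $\phi(a)$, since they complete a common pair to an edge. For $a\ne0$, summing $\phi(a)+\phi(b)+\phi(-a-b)=1$ over all $b$ shows that $\phi(a)$ does not depend on $a$. But then the labels of an edge with residues $1,1,-2$ sum to $0$, a contradiction.

Several questions remain. Theorems~\ref{thm:main} and~\ref{thm:sharp} differ by a factor of order $\log^2(rs)$, and the result of Lo and Zhao~\cite{LZ} suggests that some logarithmic factor is present.

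\begin{prob}
Determine, up to a constant factor, the infimum of $1-\gamma(F)$ over all $3$-graphs with $\chi(F)\le r$ and $\lambda(F)\le s$.
\end{prob}

For $k\ge4$, Theorem~\ref{thm:linear} rules out a criterion in terms of the chromatic numbers of $F$ and its links, and we do not know what should replace it. A first step would be to decide whether one family of constructions is still universal, as in Proposition~\ref{prop:family}.

\begin{quest}
Let $k\ge4$ and $\eps>0$. Is there an $\eta>0$ such that the family of all $k$-graphs $F$ with $\gamma(F)\ge1-\eta$ has codegree Tur\'an density at least $1-\eps$?
\end{quest}

Finally, our bounds concern the order of magnitude of $1-\gamma(F)$ and say little about individual small hypergraphs. In particular, they make no progress on the conjecture of Czygrinow and Nagle~\cite{CN} that $\gamma(K_4^{(3)})=1/2$.

\begin{thebibliography}{99}

\bibitem{AH} F. G. Abramson and L. A. Harrington, \emph{Models without indiscernibles}, J. Symbolic Logic \textbf{43} (1978), 572--600.

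\bibitem{AT} T. Austin and T. Tao, \emph{Testability and repair of hereditary hypergraph properties}, Random Structures Algorithms \textbf{36} (2010), 373--463.

\bibitem{CN} A. Czygrinow and B. Nagle, \emph{A note on codegree problems for hypergraphs}, Bull. Inst. Combin. Appl. \textbf{32} (2001), 63--69.

\bibitem{DLLWY} L. Ding, A. Lamaison, H. Liu, S. Wang, and H. Yang, \emph{On $3$-graphs with vanishing codegree Tur\'an density}, J. Lond. Math. Soc. \textbf{112} (2025).

\bibitem{ElSz} G. Elek and B. Szegedy, \emph{A measure-theoretic approach to the theory of dense hypergraphs}, Adv. Math. \textbf{231} (2012), 1731--1772.

\bibitem{Erdos} P. Erd\H os, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{EH} P. Erd\H os and A. Hajnal, \emph{On chromatic number of graphs and set-systems}, Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 61--99.

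\bibitem{EHR} P. Erd\H os, A. Hajnal, and R. Rado, \emph{Partition relations for cardinal numbers}, Acta Math. Acad. Sci. Hungar. \textbf{16} (1965), 93--196.

\bibitem{ER} P. Erd\H os and R. Rado, \emph{Combinatorial theorems on classifications of subsets of a given set}, Proc. London Math. Soc. (3) \textbf{2} (1952), 417--439.

\bibitem{ErSi} P. Erd\H os and M. Simonovits, \emph{A limit theorem in graph theory}, Studia Sci. Math. Hungar. \textbf{1} (1966), 51--57.

\bibitem{ErSt} P. Erd\H os and A. H. Stone, \emph{On the structure of linear graphs}, Bull. Amer. Math. Soc. \textbf{52} (1946), 1087--1091.

\bibitem{FR} V. Falgas-Ravry, \emph{On the codegree density of complete $3$-graphs and related problems}, Electron. J. Combin. \textbf{20} (2013), no.~4, Paper 28.

\bibitem{FPVV} V. Falgas-Ravry, O. Pikhurko, E. R. Vaughan, and J. Volec, \emph{The codegree threshold of $K_4^-$}, J. Lond. Math. Soc. \textbf{107} (2023), 1660--1691.

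\bibitem{GPRS} J. Gao, O. Pikhurko, M. Rong, and S. Sun, \emph{Rational codegree Tur\'an density of hypergraphs}, Preprint (2026), arXiv:2601.00758.

\bibitem{Keevash} P. Keevash, \emph{Hypergraph Tur\'an problems}, Surveys in Combinatorics 2011, Cambridge Univ. Press, 2011, 83--139.

\bibitem{KZ} P. Keevash and Y. Zhao, \emph{Codegree problems for projective geometries}, J. Combin. Theory Ser. B \textbf{97} (2007), 919--928.

\bibitem{KPSS} D. King, S. Piga, M. Sales, and B. Sch\"ulke, \emph{Characterizing $3$-graphs with degenerate codegree Tur\'an density}, Preprint (2026), arXiv:2610.36273.

\bibitem{Lamaison} A. Lamaison, \emph{Palettes determine uniform Tur\'an density}, Preprint (2024), arXiv:2408.09643.

\bibitem{LZ} A. Lo and Y. Zhao, \emph{Codegree Tur\'an density of complete $r$-uniform hypergraphs}, SIAM J. Discrete Math. \textbf{32} (2018), 1154--1158.

\bibitem{Mubayi} D. Mubayi, \emph{The co-degree density of the Fano plane}, J. Combin. Theory Ser. B \textbf{95} (2005), 333--337.

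\bibitem{MZ} D. Mubayi and Y. Zhao, \emph{Co-degree density of hypergraphs}, J. Combin. Theory Ser. A \textbf{114} (2007), 1118--1132.

\bibitem{NR} J. Ne\v set\v ril and V. R\"odl, \emph{Partitions of finite relational and set systems}, J. Combin. Theory Ser. A \textbf{22} (1977), 289--312.

\bibitem{PSS} S. Piga, M. Sales, and B. Sch\"ulke, \emph{The codegree Tur\'an density of tight cycles minus one edge}, Combin. Probab. Comput. \textbf{32} (2023), 881--884.

\bibitem{PS} S. Piga and B. Sch\"ulke, \emph{Hypergraphs with arbitrarily small codegree Tur\'an density}, Bull. Lond. Math. Soc. \textbf{58} (2026), e70348.

\bibitem{Rodl} V. R\"odl, \emph{On universality of graphs with uniformly distributed edges}, Discrete Math. \textbf{59} (1986), 125--134.

\bibitem{YFC} J. Yang, X. Fang, and Y. Chen, \emph{Any $k$-graph with zero $\ell$-degree Tur\'an density is layered}, Preprint (2026), arXiv:2608.18542.

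\bibitem{Zhao} Y. Zhao, \emph{Hypergraph limits: a regularity approach}, Random Structures Algorithms \textbf{47} (2015), 205--226.

\end{thebibliography}

\end{document}
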